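\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,parskip}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\def\L{\mathcal{L}}
\def\M{\mathcal{M}}
\def\B{\mathcal{B}}
\def\V{\mathcal{V}}
\def\T{\mathcal{T}}
\def\R{\mathcal{R}}
\def\E{\mathcal{E}}
\def\X{\mathbf{X}}
\def\Y{\mathbf{Y}}
\def\1{\mathbf{1}}
\def\cb{\mathrm{cb}}
\def\Id{\mathrm{Id}}
\def\Tr{\mathrm{Tr}}
\def\FS{\mathrm{FS}_p}

\begin{document}

\title[Transference and amenability]{Transference of $L_p$-bounds characterizes\\
amenability of locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

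\begin{abstract}
Let $G$ be an arbitrary locally compact group and let $1<p<\infty$, $p\neq2$.
We prove that if every completely bounded Herz-Schur multiplier on $S_p(L_2G)$
is a completely bounded Fourier multiplier on $L_p(\L G)$, then $G$ is amenable.
This is the full converse to the transference theorem of Neuwirth-Ricard and
Caspers-de la Salle. We also show that every nonamenable unimodular group has an
amenable trace-preserving action and an equivariant completely bounded map on
$L_p$ whose crossed-product extension is unbounded.
\end{abstract}

\maketitle

\section*{\bf Introduction}

This article determines the locally compact groups over which $L_p$-bounds pass
from Herz-Schur multipliers to Fourier multipliers. We first fix notation and
review earlier work, and then describe the results.

\subsection*{\it Noncommutative $L_p$-spaces.}
Let $G$ be a locally compact group with left Haar measure $\mu$, modular function
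$\Delta$, left regular representation $\lambda$ and von Neumann algebra $\L G$.
The operators $\lambda_p(f)=\Delta^{1/2p}\lambda(f)\Delta^{1/2p}$, with
$f\in C_c(G)\ast C_c(G)$, span a dense subspace of $L_p(\L G)$, see \cite{CS}.
For unimodular $G$ this is the $L_p$-space of the Plancherel trace, which
satisfies $\|\lambda(f)\|_2=\|f\|_2$. We write $S_p$ for the Schatten classes.
The completely bounded (c.b.) norm of a map $T$ on $L_p(\M)$ is the supremum of
the norms of $\Id\otimes T$ on $L_p(M_d\otimes\M)$, see \cite{Pi98}.

\subsection*{\it Multipliers.}
A \emph{symbol} is a bounded continuous function $m$ on $G$. Its Fourier
multiplier on $L_p(\L G)$ and its Herz-Schur multiplier on $S_p(L_2G)$ are
\[
  T_m\lambda_p(f)=\lambda_p(mf),\qquad (M_mX)(g,h)=m(gh^{-1})X(g,h),
\]
where $X$ is identified with its kernel. We say that $X$ has \emph{spectrum} in
$E\subset G$ if $X(g,h)=0$ for $gh^{-1}\notin E$. A matrix of symbols
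$\sigma=[\sigma_{ij}]$ acts entrywise: $M_\sigma[X_{ij}]=[M_{\sigma_{ij}}X_{ij}]$,
and likewise for $T_\sigma$. The Schur product with a scalar matrix is denoted by
$\bullet$.

\subsection*{\it Transference.}
One always has $\|M_m\|_\cb\leq\|T_m\|_\cb$. Equality holds for every group when
$p=\infty$ \cite{BF}. For finite $p$ it was proved for amenable groups, by
Neuwirth and Ricard \cite{NR} in the discrete case and by Caspers and de la Salle
\cite{CS} in general. It is also shown in \cite{CS} that, for discrete groups and
even $p\geq4$, the embedding used in these proofs forces amenability. That rules
out one method of proof, but not the equality of norms.

The first counterexamples were found recently by Gonz\'alez-P\'erez, Parcet,
P\'erez Garc\'ia and Wang \cite{GPPW}, and quantified by Arhancet \cite{Ar}. They
come from radial multipliers on trees, and cover discrete groups containing a
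nonabelian free group, $\mathrm{PSL}_2(\RR)$ and $\mathrm{PGL}_2(\mathbb Q_q)$.
Whether transference implies amenability is left open in \cite{GPPW}.

\subsection*{\it Crossed products.}
Let $\theta$ be a trace-preserving action of a unimodular group $G$ on a
semifinite algebra $\M$. Gonz\'alez-P\'erez \cite{GP} studied two kinds of maps
on $L_p(\M\rtimes_\theta G)$:
\[
  (\Id\rtimes T_m)(x\rtimes\lambda_g)=m(g)\,x\rtimes\lambda_g,\qquad
  (S\rtimes\Id)(x\rtimes\lambda_g)=S(x)\rtimes\lambda_g,
\]
where $S$ is an equivariant c.b. map on $L_p(\M)$. He worked with amenable
actions and asked whether amenability is needed to transfer bounds to these maps.
He also asked whether $\|\Id\rtimes T_m\|_\cb$ can differ from $\|T_m\|_\cb$.

\subsection*{\it Summary.}
Our main result is Theorem \ref{thm.main}. For every locally compact group $G$
and every $1<p<\infty$ with $p\neq2$,
\[
  G\text{ is amenable}
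  \quad\Longleftrightarrow\quad
  \|T_m\|_\cb<\infty\text{ whenever }\|M_m\|_\cb<\infty.
\]
No discreteness, unimodularity or free subgroup is assumed. Thus transference
fails for all noncompact simple Lie groups, for all nonamenable totally
disconnected groups, and for groups like $\RR^2\rtimes\mathrm{GL}_2(\RR)$. In
particular injectivity of $\L G$ cannot replace amenability.

We also prove, in Theorem \ref{thm.equiv}, that over every nonamenable unimodular
group $S\rtimes\Id$ can be unbounded, even for the translation action. Hence the
bound for $S\rtimes\Id$ stated in \cite[Corollary 2.3]{GP} requires amenability
of the group and not only of the action, see Remark \ref{rem.GP}.

The idea is the following. A word $w$ of length $R$ can be cut as
$w=\alpha\beta$ in $R+1$ ways, and each cut arranges a family $(x_w)$ as a matrix
$[x_{\alpha\beta}]$, as in Buchholz's inequality \cite{Bu}. If $x_w$ is a product
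of $R$ unitaries $\lambda_s$, each of these matrices is a column times a row and
has the largest possible norm. On $S_p(L_2G)$, nonamenability prevents most of
them from being large at the same time. This gives a gap of order $R^{1/p}$.

Section \ref{S1} extracts from nonamenability what is needed for that gap.
Section \ref{S2} builds one multiplier which sees all the cuts at once. The main
case, that of groups with no compact conjugation-invariant neighborhood of $e$,
is treated in Section \ref{S3}. There, each cut needs its own test function, and
all of them must be obtained from a common one at optimal cost. The remaining
groups, which include the discrete ones, are easier and occupy Section \ref{S4}.
The theorems are deduced in Section \ref{S5}.

\section{\bf Nonamenable groups}\label{S1}

Say that $G$ has $(\FS)$ if there is $C$ with $\|T_m\|_\cb\leq C\|M_m\|_\cb$ for
every symbol $m$. We will use two standard facts. First, the c.b. norm of a
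continuous Schur multiplier is the supremum of those of its finite submatrices
\cite[Theorem 1.19]{LS}. So $\|M_m\|_\cb\geq\|m\|_\infty$, and $\|M_m\|_\cb$ is
unchanged if $m$ is pulled back from a quotient or extended by zero from an open
subgroup. Second, $\|T_m\|_\cb$ is a supremum of expressions $|\int mf\,d\mu|$
with $f\in C_c(G)$, so it is lower semicontinuous under locally uniform
convergence.

\begin{lemma}\label{lem.reduction}
If some nonamenable group has $(\FS)$, then so does a nonamenable group which is
unimodular and $\sigma$-compact and whose identity component $G_0$ is a Lie group.
\end{lemma}

\begin{proof}
The property passes to open subgroups $H$, since $L_p(\L H)\subset L_p(\L G)$.
For unimodular $G$ it passes to quotients by compact normal subgroups $N$, since
$\L(G/N)$ is a direct summand of $\L G$. A nonamenable group has a nonamenable
compactly generated open subgroup, and $G_0$ has a largest compact normal
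subgroup, with Lie quotient \cite{MZ}. So it suffices to pass $(\FS)$ to
$H=\ker\Delta$. This group is unimodular, and it is nonamenable because $G/H$ is
abelian.

We may assume that $H$ is not open. Then $\Delta$ is nontrivial on $G_0$, by van
Dantzig's theorem. One-parameter subgroups generate a dense subgroup of $G_0$, so
one of them satisfies $\Delta(\gamma_t)=e^t$. In the coordinates $g=\gamma_th$,
$h\in H$, we have $d\mu=dt\,dh$.

\emph{Extension.} Let $m$ be a symbol on $H$ and $\delta>0$. Put
$I_r=\{r\leq\log\Delta\leq r+\delta\}$ and
$c_r(g)=\gamma_{r-\log\Delta(g)}\,g\,\gamma_{-r}\in H$. The right side of
\[
  m_\delta(gh^{-1})=\frac1\delta\int_\RR
  \1_{I_r}(g)\,m\big(c_r(g)c_r(h)^{-1}\big)\,\1_{I_r}(h)\,dr
\]
is invariant under $(g,h)\mapsto(gx,hx)$, so it defines a symbol $m_\delta$ on
$G$. The map $X\mapsto(\1_{I_r}X\1_{I_r})_r$ is a complete contraction from $S_p$
to $L_p(dr/\delta;S_p)$ for all $1\leq p\leq\infty$. Using it and its adjoint we
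get $\|M_{m_\delta}\|_\cb\leq\|M_m\|_\cb$. Also $m_\delta|_H\to m$ locally
uniformly as $\delta\to0$. It remains to see that
$\|T_{u|_H}\|_\cb\leq C\|T_u\|_\cb$ for every symbol $u$ on $G$.

\emph{Restriction.} We argue in the spirit of \cite{CPPR}. Fix an even
$0\leq\psi\in C_c(\RR)$ of integral one, and let
$\psi_\epsilon=\epsilon^{-1}\psi(\cdot/\epsilon)$ and
$v=\int\psi_\epsilon(t)\lambda_{\gamma_t}dt$. For $f$ on $H$ define $f_t$ by
$\lambda(f_t)=\lambda_{\gamma_t}^*\lambda(f)\lambda_{\gamma_t}$. Then
$\lambda(f)v$ and $v\lambda(f)v$ are the convolutions by
\[
  \gamma_th\mapsto\psi_\epsilon(t)f_t(h)\quad\text{and}\quad
  f^\epsilon(\gamma_th)=\int\psi_\epsilon(t-r)\psi_\epsilon(r)f_r(h)\,dr.
\]
As $\|f_t\|_2^2\leq e^{|t|}\|f\|_2^2$, the normal completely positive contraction
$x\mapsto vxv$ from $\L H$ to $\L G$ multiplies the Plancherel weight by at most
$C_\epsilon=(1+o(1))\|\psi\|_2^2/\epsilon$. By interpolation
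\cite[Theorem 5.1, Remark 5.6]{HJX}, the map
$\lambda(f)\mapsto\lambda_p(f^\epsilon)$ has c.b. norm at most $C_\epsilon^{1/p}$
from $L_p(\L H)$ to $L_p(\L G)$, and similarly for $p'$. For
$f,f'\in C_c(H)\ast C_c(H)$, the pairing of $\lambda_p(uf^\epsilon)$ with
$\lambda_{p'}(f'^\epsilon)$ is the integral of $uf^\epsilon\overline{f'^\epsilon}$
against a power of $\Delta$. Multiplied by $\epsilon$, it tends to
$\|\psi\ast\psi\|_2^2\int_Huf\overline{f'}$. The same holds with matrix
coefficients, so we can take $C=\|\psi\|_2^2/\|\psi\ast\psi\|_2^2$.
\end{proof}

Until the end of Section \ref{S4}, $G$ is nonamenable, unimodular and
$\sigma$-compact, and $G_0$ is a Lie group.

\begin{lemma}\label{lem.nbhd}
There are $K\geq1$, a neighborhood $O$ of $e$ and a base $\V$ of compact
symmetric neighborhoods of $e$ such that $\mu(V^5)\leq K\mu(V)$ and
$gVg^{-1}\subset V^2$ for all $V\in\V$ and $g\in O$.
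\end{lemma}

\begin{proof}
By the Gleason-Yamabe theorem \cite{MZ}, some open subgroup $G'$ has arbitrarily
small compact normal subgroups $N$ with $G'/N$ a Lie group. The Lie group
$G'/NG_0$ is totally disconnected, so $NG_0$ is open. For small $N$ we have
$N\cap G_0=\{e\}$, and then $NG_0\cong N\times G_0$. Take $V=N\exp(B_r)$, where
$B_r$ is a small closed ball in the Lie algebra of $G_0$, together with
$K=7^{\dim G_0}$ and $O=\{g\in G':\|\mathrm{Ad}\,g\|<2\}$.
\end{proof}

\begin{lemma}\label{lem.cases}
One of the following holds.
\begin{enumerate}
\item[(I)] For all compact $E,F\subset G$ and $\delta>0$ there is $a\notin F$
with $\mu(E\cap aEa^{-1})<\delta$.
\item[(II)] There is a quotient map $\varpi:G\to\Gamma$ whose kernel contains a
compact conjugation-invariant neighborhood of $e$, where $\Gamma$ is discrete and
nonamenable and all its nontrivial conjugacy classes are infinite.
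\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (I) fails for $E,F,\delta$. After replacing $E$ by $E\cup F^{-1}EF$
we have $\mu(E\cap aEa^{-1})\geq\delta$ for every $a$. The element $f$ of least
norm in the closed convex hull of the functions $\1_{aEa^{-1}}\in L_2(G)$ is then
nonzero and conjugation-invariant. So
$\{g:\langle\lambda_gf,f\rangle\geq\|f\|_2^2/2\}$ is a compact invariant
neighborhood of $e$. It generates an open normal subgroup $N$ with relatively
compact conjugacy classes, and such groups are amenable \cite{Le}. Let $\Gamma$
be the quotient of $G/N$ by its amenable radical. It is nonamenable. The union of
its finite conjugacy classes is an amenable normal subgroup, hence trivial.
\end{proof}

Given $q,R\geq1$ and elements $s_i\in G$, $i\in\ZZ_q$, we put
\[
  W=\ZZ_q^R,\qquad n=|W|,\qquad \pi_{(w_1,\dots,w_k)}=s_{w_1}\cdots s_{w_k}.
\]
Once $0\leq k\leq R$ is fixed we always write $w\in W$ as $w=\alpha\beta$, with
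$\alpha$ of length $k$. Thus $\pi_w=\pi_\alpha\pi_\beta$. The next lemma is the
source of the gap. It is a continuous relative of the splitting into rows and
columns used for Littlewood functions, see \cite{Bo}, and its proof works for any
nonamenable locally compact group.

\begin{lemma}\label{lem.cut}
Let $R\geq1$ and $\epsilon>0$. There are $q$, $(s_i)$ and continuous functions
$\rho_{w,k}:G\to[0,1]$, with $\sum_{k=0}^R\rho_{w,k}=1$ for each $w$, such that
the functions $\eta_{w,k}(g)=1-\rho_{w,k}(\pi_\alpha g)$ satisfy
\begin{equation}\label{eq.cut}
  \sum_{w\in W}\ \sup_{g\in Bt}\eta_{w,k}(g)\leq\epsilon n,
  \qquad t\in G,\quad 0\leq k\leq R,
\end{equation}
for every small enough neighborhood $B$ of $e$.
\end{lemma}

\begin{proof}
A nonamenable group acts on a compact space $\Omega$, with more than one point,
so that the orbit closure of every probability measure contains all point masses
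\cite[Chapter III]{Gl}. Choose a continuous $f:\Omega\to[0,1]$ taking the values
$0$ and $1$, and let $\delta=\epsilon/(2R+2)$. Some convex combination of
translates of $f$ is everywhere less than $\delta$. Otherwise the Hahn-Banach
theorem would give a probability $\nu$ with $\int f\,d(g\nu)\geq\delta$ for all
$g$. The same applies to $1-f$. Taking rational coefficients, we find $g_i,h_i$
with
\[
  \frac1q\sum_{i\in\ZZ_q}f(g_ix)\leq\delta,\qquad
  \frac1q\sum_{i\in\ZZ_q}\big(1-f(h_ix)\big)\leq\delta,\qquad x\in\Omega.
\]
Fix $x_0\in\Omega$ and set $s_i=g_i^{-1}h_i$. For $w\in W$ put $t_{R+1}=0$ and
\[
  t_l(g)=f\big(g_{w_l}\,\pi_{(w_1,\dots,w_{l-1})}^{-1}\,g\,x_0\big),\qquad
  \rho_{w,k}=t_1\cdots t_k\,(1-t_{k+1}).
\]
The sum over $k$ telescopes to $1$. Moreover
\[
  \eta_{w,k}(g)\leq f(g_{w_{k+1}}gx_0)
  +\sum_{l\leq k}\big(1-f(h_{w_l}s_{w_{l+1}}\cdots s_{w_k}gx_0)\big),
\]
where the first term is absent if $k=R$. Each term has average at most $\delta$
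over $w$, so $\sum_w\eta_{w,k}\leq\epsilon n/2$. Finally, each $\eta_{w,k}(g)$ is
a continuous function of $gx_0$. Its oscillation on $Bt$ is therefore at most
$\epsilon/2$ for small $B$, uniformly in $t$.
\end{proof}

\section{\bf An asymptotic direct sum}\label{S2}

In Sections \ref{S2}--\ref{S4} we fix $2<p<\infty$ and write
$\kappa=\frac12-\frac1p$. Operators on $L_2G$ may carry matrix coefficients of
any size, and no estimate depends on that size. Interpolation between $2$ and
$\infty$ gives, for a matrix with $n$ nonzero entries and for multiplication
operators with $\sum_k|\rho_k|^2\leq1$,
\begin{equation}\label{eq.basic}
  \big\|[X_{ij}]\big\|_p\leq n^\kappa\Big(\sum_{i,j}\|X_{ij}\|_p^p\Big)^{1/p},
  \qquad \sum_k\|\rho_kX\|_p^p\leq\|X\|_p^p.
\end{equation}

\begin{lemma}\label{lem.orth}
Let $(Y_{ij})_{i,j\in I}$ be a finite family in a semifinite $L_p$-space. Put
$P_i=\sum_jY_{ij}$, $Q_j=\sum_ie_{i1}\otimes Y_{ij}$,
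$\E_1=\sum_{i\neq i'}P_i^*P_{i'}$ and $\E_2=\sum_{j\neq j'}Q_jQ_{j'}^*$. Then
\[
  \Big|\,\Big\|\sum_{i,j}Y_{ij}\Big\|_p^2-\big\|[Y_{ij}]\big\|_p^2\,\Big|
  \leq\|\E_1\|_{p/2}+\|\E_2\|_{p/2}.
\]
The right side is at most $2|I|^4\delta$ if $\|Y_{ij}^*Y_{i'j'}\|_{p/2}\leq\delta$
for $i\neq i'$ and $\|Y_{ij}Y_{i'j'}^*\|_{p/2}\leq\delta$ for $j\neq j'$.
\end{lemma}

\begin{proof}
If $Y=\sum Y_{ij}$ and $Q=\sum Q_j$, then $Y^*Y=Q^*Q+\E_1$ and
$QQ^*=[Y_{ij}][Y_{ij}]^*+\E_2$.
\end{proof}

A Schur multiplier does not move entries, so it cannot place copies of its input
in different summands of a direct sum. The next lemma shows that it can imitate
this operation.

\begin{lemma}\label{lem.copy}
For every finite set $\T$ there are square scalar matrices $x_0$ and $\phi_t$,
$t\in\T$, with $\|x_0\|_p=1$ and the entries of $\phi_t$ bounded by $1$, such that
\[
  \Big\|\sum_t\phi_t\bullet X_t\Big\|_p\leq2\Big(\sum_t\|X_t\|_p^p\Big)^{1/p},
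  \quad
  \Big\|\sum_t(\phi_t\bullet x_0)\otimes y_t\Big\|_p
  \geq\frac12\Big(\sum_t\|y_t\|_p^p\Big)^{1/p}
\]
for all $X_t$ with entries in $S_p$ and all $y_t$ in a semifinite $L_p$-space.
\end{lemma}

\begin{proof}
Let $\delta>0$. We first find a matrix $x\neq0$ and completely contractive Schur
multipliers $A,F$ on $S_p$ with
\begin{equation}\label{eq.pair}
\begin{gathered}
  \|A\bullet x\|_p,\ \|F\bullet x\|_p\geq(1-\delta)\|x\|_p,\\
  \|(A\bullet X)^*(F\bullet X')\|_{p/2}\leq\delta\|X\|_p\|X'\|_p.
\end{gathered}
\end{equation}
Fix $\ell$ with $\ell^{-\kappa}<\delta$ and let $N$ be a large prime. Choose
distinct lines $\Lambda_r=\ZZ_Nv_r$ in $\ZZ_N^2$, for $r\in\ZZ_\ell$. Let
$h_r(jv_r)=e^{2\pi\mathrm ij^2/N}$ and $h_r=0$ outside $\Lambda_r$, so that
convolution by $h_r$ is $\sqrt N$ times a unitary. With rows $(y,i)$ and columns
$(z,r)$ in $\ZZ_N^2\times\ZZ_\ell$, and $\zeta=e^{2\pi\mathrm i/\ell}$, define
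\[
  x=\big[\zeta^{ir}h_r(y-z)\big],\qquad
  A=\big[\zeta^{-ir}\1_{\Lambda_r}(y-z)\big],\qquad
  F=\big[\,\overline{h_r(y-z)}\,\big].
\]
The matrices $x$, $A\bullet x$, $F\bullet x$ are $\sqrt{\ell N}$, $\ell\sqrt N$,
$N\sqrt\ell$ times partial isometries of ranks $\ell N^2$, $N^2$, $\ell N$
respectively. So $\|A\bullet x\|_p=\ell^\kappa\|x\|_p$ and
$\|F\bullet x\|_p=N^\kappa\|x\|_p$.

Let $X_r$ be the part of $X$ in the columns $(\cdot,r)$. On these columns $A$ is
a pinching followed by a diagonal unitary, and $F$ is block diagonal with $N$
columns in each block. Hence, for all $2\leq p\leq\infty$,
\[
  \|(A\bullet X)_r\|_p\leq\|X_r\|_p,\qquad
  \|(F\bullet X)_r\|_p\leq N^\kappa\|X_r\|_p.
\]
By \eqref{eq.basic}, the c.b. norm of $A$ is $\ell^\kappa$. Now let $r\neq r'$,
let $Z$ be $(A\bullet X)_r$ or $(F\bullet X)_r$, and let $Z'=(F\bullet X')_{r'}$.
The $(y,y')$ blocks of $ZZ^*$ vanish unless $y-y'\in\Lambda_r$, and those of
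$Z'Z'^*$ vanish unless $y-y'\in\Lambda_{r'}$. Only $y=y'$ contributes to the
trace of the product, so
\[
  \|Z^*Z'\|_2^2\leq\sum_y\|\1_yZ\|_4^2\|\1_yZ'\|_4^2
  \leq\sum_y\|\1_yX\|_4^2\|\1_yX'\|_4^2\leq\|X\|_4^2\|X'\|_4^2.
\]
Thus the sesquilinear map $(X,X')\mapsto Z^*Z'$ is contractive at the exponents
$2$ and $4$. At $\infty$ its norm is at most $\sqrt N$ or $N$, according to the
choice of $Z$. By interpolation, its norm from $S_p\times S_p$ to $S_{p/2}$ is
$o(N^\kappa)$ or $o(N^{2\kappa})$ as $N\to\infty$. The blocks with $r=r'$ are
estimated by H\"older's inequality and \eqref{eq.basic}. We find that the c.b.
norm of $F$ is $(1+o(1))N^\kappa$ and that
\[
  \|(A\bullet X)^*(F\bullet X')\|_{p/2}\leq(1+o(1))N^\kappa\|X\|_p\|X'\|_p.
\]
Dividing $A$ and $F$ by their c.b. norms gives \eqref{eq.pair}.

Next replace each of $x,A,F$ by its tensor product with its transpose. Then
\eqref{eq.pair} holds with $(1-\delta)^2$ in place of $1-\delta$, and also
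$\|(A\bullet X)(F\bullet X')^*\|_{p/2}\leq\delta\|X\|_p\|X'\|_p$. Let $x_0$ be
$x^{\otimes\T}$, normalized. Let $\phi_t$ be the tensor product with $A$ in
position $t$ and $F$ elsewhere. For $t\neq t'$, looking at position $t$ shows
that $(\phi_t\bullet X)^*(\phi_{t'}\bullet X')$ and
$(\phi_t\bullet X)(\phi_{t'}\bullet X')^*$ have norm at most
$\delta\|X\|_p\|X'\|_p$ in $S_{p/2}$. Also
$\|\phi_t\bullet x_0\|_p\geq(1-\delta)^{2|\T|}$. For small $\delta$ both claims
follow from Lemma \ref{lem.orth}, applied to a diagonal family.
\end{proof}

We now set up the construction used in both cases of Lemma \ref{lem.cases}. Fix
$R$, choose $\epsilon$ with $(R+1)^{1/p}(K\epsilon)^\kappa\leq1$, and apply Lemma
\ref{lem.cut} with some $B\in\V$. Choose a compact symmetric neighborhood
$U\subset O$ with $\pi_\alpha^{-1}U^3\pi_\alpha\subset B$ for all words $\alpha$
of length $0,\dots,R$. Put $\Sigma=\bigcup_wB^3\pi_w$.

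A \emph{system of size $D$} is a family of $D\times D$ matrices of symbols
$\sigma_{w,k}$, for $w\in W$ and $0\leq k\leq R$, supported in $U^3\pi_w$ and
with $\|M_{\sigma_{w,k}}\|_\cb\leq1$.

Let $\T=\{0,\dots,R\}\times W$. To $t=(k,v)$ we attach the rectangle
\[
  \R_t=\big\{\big(v+(\alpha,0),\,v-(0,\beta)\big):\alpha\beta\in W\big\}
  \subset W\times W.
\]
For each $k$ these rectangles partition $W\times W$, and $(u,u')\mapsto u-u'$
maps $\R_t$ bijectively onto $W$. Let $I_0$ index the matrices of Lemma
\ref{lem.copy}, let $(\chi_w)_{w\in W}$ list the characters of $W$, and put
$I=W\times W\times I_0\times\{1,\dots,D\}$. For $\iota=(u,r,y,i)$ and
$\jmath=(u',r',y',j)$ in $I$, write $w=u-u'$ and
\begin{equation}\label{eq.Phi}
  \Phi_{\iota\jmath}=\sum_{t=(k,v)\,:\,(u,u')\in\R_t}
  \phi_t(y,y')\,\chi_w(r'-r)\,\sigma_{w,k}(i,j).
\end{equation}
This sum has $R+1$ terms. Finally, given $a_\iota,b_\jmath\in G$, define
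\begin{equation}\label{eq.m}
  m_{\iota\jmath}(g)=\Phi_{\iota\jmath}(a_\iota^{-1}gb_\jmath),\qquad
  m=\sum_{\iota,\jmath}m_{\iota\jmath}.
\end{equation}
Placing a matrix on a product set in this way is a classical device, see
\cite{NR}.

\begin{proposition}\label{prp.symbol}
Assume that the sets $a_\iota\Sigma b_\jmath^{-1}$ are pairwise disjoint.
\begin{enumerate}
\item[(i)] $\big\|[M_{m_{\iota\jmath}}X]_{\iota,\jmath}\big\|_p
\leq4Kn^\kappa\|X\|_p$ for every $X$.
\item[(ii)] If $x_w\in L_p(M_D\otimes\L G)$ has Fourier support in $U\pi_w$, then
\[
  \sum_{k=0}^R\big\|[T_{\sigma_{\alpha\beta,k}}x_{\alpha\beta}]_{\alpha,\beta}\big\|_p^p
  \leq2^p\,\|T_m\|_\cb^p\sum_w\|x_w\|_p^p.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The function $\omega=\mu(B)^{-1}\1_B\ast\1_{B^2}$ satisfies
$\1_B\leq\omega\leq\1_{B^3}$, and
$M_\omega X=\mu(B)^{-1}\int\1_{Bt}X\1_{B^2t}\,dt$. The Cauchy-Schwarz inequality
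gives
\begin{equation}\label{eq.local}
  \|M_\omega X\|_\infty\leq K^{1/2}\sup_t\|\1_{Bt}X\1_{B^2t}\|_\infty.
\end{equation}
Let $\X$ be an operator matrix indexed by $I$, and divide it into blocks
$\X_{uu'}$ according to the first coordinates. We claim that
\begin{equation}\label{eq.claim}
  \|M_\Phi\X\|_p\leq4n^\kappa N(\X),\qquad\text{where }
  N(\X)=\Big(\sum_{u,u'}\|\X_{uu'}\|_p^p\Big)^{1/p}.
\end{equation}
Let $\Y^k_{uu'}$ be the image of $\X_{uu'}$ under the completely contractive
multiplier with entries $\chi_w(r'-r)\sigma_{w,k}(i,j)$. For $t=(k,v)$ let $\Y_t$
have blocks $\Y^k_{uu'}$ on $\R_t$ and zero elsewhere. Then
$M_\Phi\X=\sum_t\phi_t\bullet\Y_t$. By Lemma \ref{lem.copy} it is enough to bound
$(\sum_t\|\Y_t\|_p^p)^{1/p}$ by $2n^\kappa N(\X)$.

Split $\Y_t=\Y_t'+\Y_t''$ by multiplying each block on the left by $\rho_{w,k}$
and by $1-\rho_{w,k}$. These multiplications commute with Schur multipliers, so
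\eqref{eq.basic} yields
\[
  \sum_t\|\Y_t'\|_p^p\leq n^{\kappa p}\sum_{u,u'}\sum_k\|\rho_{w,k}\X_{uu'}\|_p^p
  \leq n^{\kappa p}N(\X)^p.
\]
For $(u,u')\in\R_t$ the operator
$Z_w=\lambda_{\pi_\alpha}^*\Y^k_{uu'}\lambda_{\pi_\beta}^*$ has spectrum in $B$.
So, up to diagonal unitaries, $\Y_t''$ is
$M_\omega[\eta_{w,k}Z_w]_{\alpha,\beta}$. As a map of an arbitrary family
$(Z_w)$, this expression is a contraction from $\ell_2(S_2)$ to $S_2$. By
\eqref{eq.local} and \eqref{eq.cut}, its norm from $\ell_\infty(S_\infty)$ to
$S_\infty$ is at most $(K\epsilon n)^{1/2}$. Interpolating and summing over $t$,
\[
  \sum_t\|\Y_t''\|_p^p\leq(R+1)(K\epsilon n)^{\kappa p}N(\X)^p
  \leq n^{\kappa p}N(\X)^p.
\]
This proves \eqref{eq.claim}. Given $X$, apply it to
\[
  \X_{\iota\jmath}=M_\omega\big(\lambda_{a_\iota}^*X\lambda_{b_\jmath}
  \lambda_{\pi_w}^*\big)\lambda_{\pi_w},
  \quad\text{for which}\quad
  M_{m_{\iota\jmath}}X=\lambda_{a_\iota}(M_{\Phi_{\iota\jmath}}\X_{\iota\jmath})
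  \lambda_{b_\jmath}^*.
\]
The entry $\X_{\iota\jmath}$ only involves the part of $X$ with spectrum in
$a_\iota\Sigma b_\jmath^{-1}$, so $\sum\|\X_{uu'}\|_2^2\leq\|X\|_2^2$. The
hypothesis also implies that the sets $a_\iota Bt$ are pairwise disjoint, and
that so are the sets $b_\jmath\pi_w^{-1}B^2t$, for fixed $t$ and $w$. Hence
$[\1_{Bt}\lambda_{a_\iota}^*X\lambda_{b_\jmath}\lambda_{\pi_w}^*\1_{B^2t}]$ is a
compression of $X$ up to unitaries, and \eqref{eq.local} gives
$\|\X_{uu'}\|_\infty\leq K^{1/2}\|X\|_\infty$. By interpolation
$N(\X)\leq K\|X\|_p$, and (i) follows.

For (ii), the matrices $e_w=n^{-1}[\chi_w(r-r')]$ are mutually orthogonal
projections of rank one. Hence
$\mathbf x=[e_{u-u'}\otimes x_0\otimes x_{u-u'}]_{u,u'}$ satisfies
$\|\mathbf x\|_p^p=n\sum_w\|x_w\|_p^p$. The factor $\chi_w(r'-r)$ turns every
$e_w$ into the same projection. So
$T_\Phi\mathbf x=\sum_t(\phi_t\bullet x_0)\otimes y_t$, where
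$\|y_{(k,v)}\|_p=\|[T_{\sigma_{\alpha\beta,k}}x_{\alpha\beta}]\|_p$ for each of
the $n$ values of $v$. By disjointness,
\[
  (\Id\otimes T_m)\big[\lambda_{a_\iota}\mathbf x_{\iota\jmath}\lambda_{b_\jmath}^*\big]
  =\big[\lambda_{a_\iota}(T_\Phi\mathbf x)_{\iota\jmath}\lambda_{b_\jmath}^*\big].
\]
Thus $\|T_\Phi\mathbf x\|_p\leq\|T_m\|_\cb\|\mathbf x\|_p$, and the lower bound
of Lemma \ref{lem.copy} gives (ii).
\end{proof}

Two tasks remain. We must choose the system so that the left side of (ii) is
large, and choose $a_\iota,b_\jmath$ so that the matrix in (i) controls the sum
$M_mX$.

\section{\bf Groups without invariant neighborhoods}\label{S3}

Assume that case (I) of Lemma \ref{lem.cases} holds. Then $G$ is not discrete, so
$\mu$ has no atoms. We normalize it by $\mu(U)=1$.

\begin{lemma}\label{lem.cells}
Let $0<\mu(E)<\infty$. If $V$ is a small enough compact symmetric neighborhood of
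$e$, then $E$ can be partitioned into $\lceil8\mu(E)/\mu(V)\rceil$ cells of equal
measure, lying in $[\mu(V)/9,\mu(V)/8]$, so that at least three quarters of them
are \emph{good}, meaning contained in $gV$ for some $g\in E$.
\end{lemma}

\begin{proof}
Take $V$ so small that $\mu(V)\leq\mu(E)$ and $\mu(E\setminus Ev)\leq\mu(E)/8$
for $v\in V$. Remove good cells from $E$ for as long as possible. The remainder
$E'$ has $\mu(E'\cap gV)\leq\mu(V)/8$ for all $g\in E$, so
\[
  \tfrac18\mu(E)\mu(V)\geq\int_E\mu(E'\cap gV)\,dg=\int_V\mu(E'\cap Ev)\,dv
  \geq\mu(V)\big(\mu(E')-\tfrac18\mu(E)\big).
\]
Thus $\mu(E')\leq\mu(E)/4$. Divide $E'$ into cells arbitrarily.
\end{proof}

For $V\in\V$ with $V^4\subset U$, put $L=1/\mu(V)$ and
$\varphi=\1_{V^4}/\mu(V^4)$. We call $f$ \emph{$V$-smooth} if
$f=\varphi\ast f_0\ast\varphi$ with $|f_0|\leq\1_U$. Then $|f|\leq\1_{U^3}$ and
\begin{equation}\label{eq.factor}
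  f(gh^{-1})=\int\varphi(gr^{-1})\,(f_0\ast\varphi)(rh^{-1})\,dr,
\end{equation}
where $\|\varphi\|_2\leq L^{1/2}$ and $f_0\ast\varphi$ has norm at most $1$ in
both $L_2$ and $L_\infty$.

\begin{lemma}\label{lem.transverse}
For every $\delta>0$ there is $\delta'>0$ with the following property. If
$\mu(U^6\cap aU^6a^{-1})<\delta'$, then for all small enough $V\in\V$ and all
$V$-smooth $f,f'$,
\[
  \|(M_fX)^*\lambda_a(M_{f'}X')\|_{p/2},\
  \|(M_fX)\lambda_a(M_{f'}X')^*\|_{p/2}\leq\delta L^{2\kappa}\|X\|_p\|X'\|_p.
\]
\end{lemma}

\begin{proof}
Since $g\mapsto\overline{f(g^{-1})}$ is $V$-smooth, it suffices to treat the
first expression. Put $Y=M_fX$ and $Y'=M_{f'}X'$. For $g\in Vt$, only $r\in V^5t$
contributes to \eqref{eq.factor}, so $\|\1_{Vt}Y\|_4\leq K\|\1_{Vt}X\|_4$. As in
\eqref{eq.basic} we have $\int\|\1_{Vt}X\|_4^4\,dt\leq\mu(V)\|X\|_4^4$. For a
compact symmetric $E$, let $(YY^*)_E$ be the part of $YY^*$ with spectrum in $E$.
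Then
\begin{align*}
  \mu(V)^2\|(YY^*)_E\|_2^2
  &\leq\iint_{t't^{-1}\in VEV}\|\1_{Vt}YY^*\1_{Vt'}\|_2^2\,dt\,dt'\\
  &\leq\mu(VEV)\int\|\1_{Vt}Y\|_4^4\,dt\leq K^4\mu(VEV)\mu(V)\|X\|_4^4.
\end{align*}
Take $E=U^6\cap aU^6a^{-1}$ and $E'=a^{-1}Ea$. For small $V$, both $VEV$ and
$VE'V$ have measure less than $\delta'$. Since $YY^*$ and $Y'Y'^*$ have spectrum
in $U^6$,
\[
  \|Y^*\lambda_aY'\|_2^2\leq\|(YY^*)_E\|_2\|(Y'Y'^*)_{E'}\|_2
  \leq K^4\delta'L\,\|X\|_4^2\|X'\|_4^2.
\]
So the map $(X,X')\mapsto Y^*\lambda_aY'$ has norm at most $1$,
$K^2(\delta'L)^{1/2}$ and $L$ at the exponents $2$, $4$ and $\infty$, the last by
\eqref{eq.factor}. Interpolation finishes the proof.
\end{proof}

\begin{proposition}\label{prp.I}
In case {\rm(I)} there is a symbol $m$ with $\|M_m\|_\cb\leq5Kn^\kappa$ and
$\|T_m\|_\cb\geq cR^{1/p}n^\kappa$, where $c>0$ depends only on $p$ and $K$.
\end{proposition}

\begin{proof}
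\emph{Step 1: nested partitions.} We choose $U_1,\dots,U_R\in\V$ and, for each
word $\alpha$ of length $k$, a partition $\mathcal P_\alpha$ of $U$ into
$D_k=d_1\cdots d_k$ cells of equal measure. Start with
$\mathcal P_\emptyset=\{U\}$ and $D_0=1$. At stage $k$ take $U_k$ small enough,
and for $\alpha=(\alpha',w_k)$ apply Lemma \ref{lem.cells} to each cell of
$\mathcal P_{\alpha'}$ with the neighborhood $\pi_\alpha U_k\pi_\alpha^{-1}$. By
unimodularity the number $d_k$ of pieces does not depend on $\alpha$, and
$D_k\geq1/\mu(U_k)$. Numbering the pieces gives maps
\[
  c_\alpha:U\to\ZZ_{d_1}\times\dots\times\ZZ_{d_k}
\]
whose fibers are the cells of $\mathcal P_\alpha$, and $c_\alpha$ consists of the
first $k$ coordinates of $c_{\alpha\beta}$. Put $D=D_R$. The index set $I$ is now
fixed.

\emph{Step 2: the translations and the finest scale.} Choose $\delta$ with
$2|I|^4(R+1)^2\delta\leq1$, and let $\delta'$ be given by Lemma
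\ref{lem.transverse}. Using (I), choose the $b_\jmath$ and then the $a_\iota$,
one at a time, so that the sets $a_\iota\Sigma b_\jmath^{-1}$ are disjoint and
\[
  \mu(a_\iota B^2a_\iota^{-1}\cap a_{\iota'}B^2a_{\iota'}^{-1})<\delta',\qquad
  \mu(b_\jmath B^2b_\jmath^{-1}\cap b_{\jmath'}B^2b_{\jmath'}^{-1})<\delta'
\]
for $\iota\neq\iota'$ and $\jmath\neq\jmath'$. At each stage we apply (I) to the
union of $B^2$ and its earlier conjugates, and disjointness excludes only a
compact set. Since $B^2$ contains $U^6$ and $\pi_w^{-1}U^6\pi_w$, Lemma
\ref{lem.transverse} applies to the finitely many elements
\begin{equation}\label{eq.elements}
  a_\iota^{-1}a_{\iota'}\quad(\iota\neq\iota'),\qquad
  \pi_wb_\jmath^{-1}b_{\jmath'}\pi_{w'}^{-1}\quad(\jmath\neq\jmath').
\end{equation}
Only now choose $V\in\V$, small enough for that lemma and for applying Lemma
\ref{lem.cells} to all cells of all $\mathcal P_w$. The latter gives partitions
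$\mathcal C_w$ refining $\mathcal P_w$.

\emph{Step 3: the system.} For $w\in W$ and $1\leq j\leq D$, let
$\varepsilon_{w,j}$ be a function on $U$ equal to an independent random sign on
each cell of $\mathcal C_w$. Functions on $U$ are extended by zero. We let the
row index $i$ run over the $D$ characters of
$\ZZ_{d_1}\times\dots\times\ZZ_{d_R}$. Given $k$, factor $i=i'i''$, where $i'$
depends on the first $k$ coordinates and $i''$ on the others. With
$L_k=LD/D_k$, define
\begin{align*}
  x_w&=\big[\lambda\big(\varepsilon_{w,j}\,i(c_w)\big)\lambda_{\pi_w}\big]_{i,j},\\
  \sigma_{w,k}(i,j)(g)&=L_k^{-\kappa}\,
  \big(\varphi\ast(\varepsilon_{w,j}\,\overline{i''(c_w)})\ast\varphi\big)(g\pi_w^{-1}).
\end{align*}
Consider the rows with a given $i''$. On them the matrix
$L_k^\kappa\sigma_{w,k}$ does not depend on $i$, and by \eqref{eq.factor} it has
c.b. norm at most $L^{1/2}$ on $S_\infty$. There are $D/D_k$ such sets of rows,
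so its total norm on $S_\infty$ is at most $L_k^{1/2}$. It is contractive on
$S_2$. By interpolation $(\sigma_{w,k})$ is a system for every choice of signs.
Let $m$ be given by \eqref{eq.m}.

\emph{Step 4: the Schur norm.} By \eqref{eq.Phi}, each
$\Phi_{\iota\jmath}(\,\cdot\,\pi_w)$ is $(R+1)L^{-\kappa}$ times a $V$-smooth
function $f$. Therefore
\[
  M_{m_{\iota\jmath}}X=(R+1)L^{-\kappa}\,\lambda_{a_\iota}
  M_f\big(\lambda_{a_\iota}^*X\lambda_{b_\jmath}\lambda_{\pi_w}^*\big)
  \lambda_{\pi_w}\lambda_{b_\jmath}^*.
\]
Lemma \ref{lem.transverse}, for the elements \eqref{eq.elements}, bounds each
cross term in Lemma \ref{lem.orth} by $(R+1)^2\delta\|X\|_p^2$. With Proposition
\ref{prp.symbol}(i) we get
$\|M_mX\|_p^2\leq(16K^2n^{2\kappa}+1)\|X\|_p^2$, for every choice of signs.

\emph{Step 5: the norm of $x_w$.} Write $x_w=\sum\pm y_{C,j}$, with independent
signs, where $C\in\mathcal C_w$,
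$y_{C,j}=\xi_Ce_j^*\otimes\lambda(\1_C)\lambda_{\pi_w}$ and
$\xi_C=(i(c_w(C)))_i$. The vectors $\xi_C$ have length $\sqrt D$, and they are
orthogonal when the sets $C$ lie in different cells of $\mathcal P_w$. Also
$\|\lambda(\1_C)\|_\infty^2\leq\mu(C)/L$. Hence both $\sum y_{C,j}y_{C,j}^*$ and
$\sum y_{C,j}^*y_{C,j}$ have operator norm at most $D/L$ and trace $D^2$. The
noncommutative Khintchine inequality \cite{LP,PX} bounds $(\EE\|x_w\|_p^p)^{1/p}$
by $C_p$ times the larger $L_p$-norm of their square roots. Thus
\begin{equation}\label{eq.source}
  \big(\EE\|x_w\|_p^p\big)^{1/p}\leq C_pD^{2/p}(D/L)^\kappa
  =C_pD^{1-\kappa}L^{-\kappa}.
\end{equation}

\emph{Step 6: the Fourier norm.} Fix $1\leq k\leq R$. Let $\psi$ and
$\psi_\alpha$ be the indicators of $U_k^2$ and $\pi_\alpha U_k^2\pi_\alpha^{-1}$,
normalized in $L_1$. We test against the matrix $z$, with rows $(\alpha,i)$ and
columns $(\beta,j)$, whose entries are
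\[
  \lambda\big(i'(c_\alpha)\big)\lambda_{\pi_\alpha}\cdot
  \lambda(\psi)\lambda_{\pi_\beta}
  =\lambda\big(i'(c_\alpha)\ast\psi_\alpha\big)\lambda_{\pi_w}.
\]
The right side shows that $\|z\|_2\leq\sqrt nD$. The left side shows that $z$ is
a column times a row, so $\|z\|_1\leq\sqrt nD\|\psi\|_2\leq\sqrt nDD_k^{1/2}$.
Therefore $\|z\|_{p'}\leq\sqrt nDD_k^\kappa$.

For $g\in U$ let $C\in\mathcal C_w$ and $E\in\mathcal P_\alpha$ be the cells
containing $g$, and put $\zeta_w(g)=(\varphi\ast\1_C\ast\varphi)(g)$ and
$\zeta'_\alpha(g)=(\1_E\ast\psi_\alpha)(g)$. By Plancherel's theorem, averaging
first over the signs and then over the characters,
\begin{align*}
  \EE\big\langle[T_{\sigma_{w,k}}x_w]_{\alpha,\beta},z\big\rangle
  &=L_k^{-\kappa}\sum_{w,i,j}\int_U\zeta_w\;i'(c_\alpha)\;
    \overline{i'(c_\alpha)\ast\psi_\alpha}\,d\mu\\
  &=L_k^{-\kappa}D^2\sum_w\int_U\zeta_w\,\zeta'_\alpha\,d\mu.
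\end{align*}
Both functions are nonnegative. If $E$ is good, then
$\zeta'_\alpha=\mu(E)/\mu(U_k^2)\geq1/(9K)$ on $E$. If $C$ is good, say
$C\subset g_0V$ with $g_0\in U$, then $\1_C\ast\varphi\geq1/(9K)$ on $g_0V$.
Since $g_0V^2g_0^{-1}\subset V^4$, also $\varphi\ast\1_{g_0V}\geq1/K$ on $g_0V$.
So $\zeta_w\geq1/(9K^2)$ on $C$. Both cells are good on at least half of $U$, and
each integral is at least $c_0=1/(162K^3)$. Dividing by $\|z\|_{p'}$,
\[
  \EE\big\|[T_{\sigma_{w,k}}x_w]_{\alpha,\beta}\big\|_p
  \geq c_0\sqrt n\,D^{1-\kappa}L^{-\kappa}.
\]
Take expectations in Proposition \ref{prp.symbol}(ii) and use \eqref{eq.source}.
The powers of $D$ and $L$ cancel, and we obtain
$Rc_0^pn^{p/2}\leq(2C_p)^pn\max\|T_m\|_\cb^p$, where the maximum is over the
choices of signs. This is the lower bound.
\end{proof}

\section{\bf Groups with an invariant neighborhood}\label{S4}

Assume now that case (II) holds. We carry out the construction of Section
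\ref{S2} on $\Gamma$, with $B=U=\{e\}$, $K=1$ and $\Sigma=\{\pi_w:w\in W\}$. Fix
an even integer $\ell\geq2p$. Pisier's inequality \cite[(0.1)]{Pi00} says that
\begin{equation}\label{eq.Pisier}
  \Big\|\sum_iZ_i\Big\|_\ell\leq\frac{3\pi\ell}2\max\Big\{
  \Big\|\sum_iZ_i^*Z_i\Big\|_{\ell/2}^{1/2},
  \Big\|\sum_iZ_iZ_i^*\Big\|_{\ell/2}^{1/2}\Big\}
\end{equation}
whenever the finite matrices $Z_i$ are \emph{$\ell$-orthogonal}, that is,
$\Tr(Z_{i_1}^*Z_{i_2}\cdots Z_{i_{\ell-1}}^*Z_{i_\ell})=0$ for distinct indices.

Let $F\subset\Gamma$ be finite. Call a finite sequence $(a_i)$ \emph{generic for
$F$} if no element of $a_iF$ or of $a_i(FF^{-1}\setminus\{e\})a_i^{-1}$ is a
product of at most $\ell$ elements of $\bigcup_{j<i}(a_jF)^{\pm1}$.

\begin{lemma}\label{lem.generic}
There are generic sequences of every length. For such a sequence the sets $a_iF$
are disjoint, finitely supported matrices $Z_i$ with spectra in $a_iF$ are
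$\ell$-orthogonal, and $(g,h)\mapsto g^{-1}h$ is injective on
$\bigcup_{j<i}a_jF\times a_iF$.
\end{lemma}

\begin{proof}
The choices excluded for $a_i$ form finitely many points and finitely many cosets
of centralizers of infinite index. They cannot cover $\Gamma$, by Neumann's lemma
\cite{Ne}. Disjointness is clear. In a relation
$g_1^{-1}g_2\cdots g_{\ell-1}^{-1}g_\ell=e$ among elements of distinct sets
$a_iF$, the one of largest index would be a product of the others and their
inverses. This gives $\ell$-orthogonality. If $g^{-1}h=g'^{-1}h'$, then for the
same reason $h$ and $h'$ lie in the same $a_iF$. Now $hh'^{-1}=gg'^{-1}$ forces
$h=h'$.
\end{proof}

\begin{proposition}\label{prp.II}
In case {\rm(II)} there is a symbol $m$ on $\Gamma$ with
$\|M_{m\circ\varpi}\|_\cb\leq5n^\kappa$ and
$\|T_{m\circ\varpi}\|_\cb\geq\frac12R^{1/p}n^\kappa$.
\end{proposition}

\begin{proof}
Let $H$ be the character table of $\ZZ_D$, with $D$ large, and take the system
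$\sigma_{w,k}=D^{-\kappa}\overline H\,\1_{\{\pi_w\}}$. Choose $(b_\jmath)$
generic for $\Sigma^{-1}$ and then $(a_\iota)$ generic for
$\bigcup_\jmath\Sigma b_\jmath^{-1}$. The sets $a_\iota\Sigma b_\jmath^{-1}$ are
disjoint. Let $m$ be given by \eqref{eq.m}, so that
$\|m\|_\infty\leq(R+1)D^{-\kappa}$.

Lift the elements $s_i,a_\iota,b_\jmath$ to $G$, and let $\hat\pi_w$ be the
product of the lifted letters. With these lifts, the proof of Proposition
\ref{prp.symbol}(ii) applies unchanged to the pulled-back symbols and to $x_w$
with Fourier support in $\varpi^{-1}(\pi_w)$. If $V\subset\ker\varpi$ is the
invariant neighborhood, then $\lambda(\1_V)$ is central and belongs to
$L_p(\L G)$. Take $x_w=H\otimes\lambda(\1_V)\lambda_{\hat\pi_w}$. Its image under
the $k$-th multiplier is
$D^{-\kappa}J\otimes\lambda_{\hat\pi_\alpha}\lambda(\1_V)\lambda_{\hat\pi_\beta}$,
where all entries of $J$ are $1$. Since $\|H\|_p=D^{-\kappa}\|J\|_p$, each of the
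$R+1$ matrices in (ii) has norm $\sqrt n\|x_w\|_p$. This gives the lower bound.

For the upper bound, let $X$ be finitely supported and apply Lemma \ref{lem.orth}
to $Y_{\iota\jmath}=M_{m_{\iota\jmath}}X$. Regard $\E_1$ and $\E_2$ as
sesquilinear maps of $(X,X')$. By Proposition \ref{prp.symbol}(i), it suffices to
show that their norms at the exponent $p$ tend to zero as $D\to\infty$. Let $Y_g$
be the part of $Y=M_mX$ with spectrum $\{g\}$. The sums $\sum Y_gY_g^*$ and
$\sum Y_g^*Y_g$ are dominated by $\|m\|_\infty^2$ times the diagonals of $XX^*$
and $X^*X$.

At the exponent $2$ both maps have norm at most $2\|m\|_\infty^2$. At the
exponent $4$, split $\E_1$ into the parts $\iota<\iota'$ and $\iota>\iota'$. In
each part the products $Y_g^*Y'_h$ have distinct spectra, by Lemma
\ref{lem.generic}. Hence
\[
  \|\E_1(X,X')\|_2\leq2\Big(\sum_{g,h}\|Y_g^*Y_h'\|_2^2\Big)^{1/2}
  \leq2\|m\|_\infty^2\|X\|_4\|X'\|_4.
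\]
The same bound holds for $\E_2$, because $Q_\jmath^*$ has spectrum in
$b_\jmath\Sigma^{-1}$ once the row $\iota$ of $Q_\jmath$ is multiplied by
$\lambda_{a_\iota}^*$.

At the exponent $\ell$, fix $\iota$ and $s\in\Sigma$. The adjoints of
$\lambda_{a_\iota}^*Y_{a_\iota sb_\jmath^{-1}}$, for $\jmath\in I$, are
$\ell$-orthogonal. So \eqref{eq.Pisier} gives
$\|P_\iota\|_\ell\leq C\|m\|_\infty\|X\|_\ell$, where constants do not depend on
$D$. The $P_\iota$ are $\ell$-orthogonal as well. It follows that $Y$,
$\sum Q_\jmath$ and $[Y_{\iota\jmath}]$ all have norm at most
$C|I|^{1/2}\|m\|_\infty\|X\|_\ell$. As $|I|=O(D)$, the identities in the proof of
Lemma \ref{lem.orth} bound both maps by $CD\|m\|_\infty^2$.

Now interpolate. If $p\leq4$, the norms at $p$ are $O(D^{-2\kappa})$. If $p>4$,
write $1/p=\vartheta/4+(1-\vartheta)/\ell$. The norms are then
$O(D^{1-\vartheta-2\kappa})=O(D^{2/p-\vartheta})$, and
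$\vartheta>4(1/p-1/\ell)\geq2/p$.
\end{proof}

\section{\bf Necessity of amenability}\label{S5}

\begin{theorem}\label{thm.main}
Let $G$ be a locally compact group and let $1<p<\infty$, $p\neq2$. The following
are equivalent.
\begin{enumerate}
\item[(i)] $G$ is amenable.
\item[(ii)] For every bounded continuous function $m$ on $G$,
\[
  \big\|T_m:L_p(\L G)\to L_p(\L G)\big\|_\cb
  =\big\|M_m:S_p(L_2G)\to S_p(L_2G)\big\|_\cb.
\]
\item[(iii)] For every such $m$, if $M_m$ is completely bounded on $S_p(L_2G)$,
then $T_m$ is completely bounded on $L_p(\L G)$.
\end{enumerate}
\end{theorem}

\begin{proof}
That (i) implies (ii) is the theorem of \cite{NR,CS}, and (ii) clearly implies
(iii). Assume (iii). The symbols with $\|M_m\|_\cb<\infty$ form a Banach space,
on which $\|T_m\|_\cb$ is a finite lower semicontinuous seminorm. By the uniform
boundedness principle $G$ has $(\FS)$. Taking adjoints exchanges $p$ with $p'$
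and $m$ with $\overline m$, so we may assume that $p>2$. If $G$ were not
amenable, we could replace it by a group as in Lemma \ref{lem.reduction}. For
that group, Lemma \ref{lem.cases} and Propositions \ref{prp.I} and \ref{prp.II}
give, for every $R$, a nonzero symbol with
$\|T_m\|_\cb\geq cR^{1/p}\|M_m\|_\cb$, where $\|M_m\|_\cb<\infty$ and $c>0$ does
not depend on $R$. This contradicts $(\FS)$.
\end{proof}

\begin{corollary}\label{cor.crossed}
Let $G$ be unimodular and nonamenable, and let $1<p<\infty$, $p\neq2$. There is a
symbol $m$ such that $\Id\rtimes T_m$ is completely bounded on
$L_p(L_\infty(G)\rtimes G)$, but is not completely bounded on
$L_p(\M\rtimes_\theta G)$ for any action preserving a finite trace.
\end{corollary}

\begin{proof}
Take $m$ violating (iii). For the translation action, the crossed product is
$\B(L_2G)$ and $\Id\rtimes T_m$ is $M_m$. If the trace of $\M$ is a state, then
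$L_p(\L G)$ embeds completely isometrically in $L_p(\M\rtimes_\theta G)$, and
$\Id\rtimes T_m$ restricts to $T_m$.
\end{proof}

An action preserving a finite trace is amenable exactly when the group is. So,
for such actions, amenability is necessary for transference, which answers the
question of \cite{GP} in that setting. We turn to the other kind of extension.

\begin{theorem}\label{thm.equiv}
Let $G$ be unimodular and nonamenable, and let $1<p<\infty$, $p\neq2$. Let
$\theta$ be the action by right translations on
$\M=L_\infty(G)\,\overline\otimes\,\B(\ell_2)$. There is an equivariant complete
contraction $S$ on $L_p(\M)$ such that $S\rtimes\Id$ is unbounded on
$L_p(\M\rtimes_\theta G)$.
\end{theorem}

\begin{proof}
By duality we may take $p>2$. The crossed product is
$\B(L_2G)\,\overline\otimes\,\B(\ell_2)$ with its usual trace. Left translations
$x\mapsto x(a\,\cdot)$ are equivariant, and they extend to
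$X\mapsto\lambda_a^*X\lambda_a$. Apply Lemma \ref{lem.cut} with
$(R+1)^{1/p}\epsilon^\kappa\leq1$. Let $S_R$ read $n$ diagonal entries
$(x_w)_{w\in W}$ of $x\in L_p(G;S_p)$ and return the block diagonal matrix
\[
  (S_Rx)(g)=\bigoplus_{k=0}^R\big[x_{\alpha\beta}(\pi_\alpha g)\big]_{\alpha,\beta}.
\]
This map is equivariant. Write each entry as
$(\rho_{w,k}x_w)(\pi_\alpha g)+\eta_{w,k}(g)x_w(\pi_\alpha g)$. By
\eqref{eq.basic} the first terms contribute at most $n^\kappa\|x\|_p$. By
\eqref{eq.cut} and interpolation, the second terms contribute at most
$(R+1)^{1/p}(\epsilon n)^\kappa\|x\|_p$. The same holds with matrix coefficients,
so $\|S_R\|_\cb\leq2n^\kappa$.

Let $P$ be a projection of rank one on $L_2G$, and let $X$ be diagonal with
entries $X_w=P\lambda_{\pi_w}^*$. Then $\|X\|_p=n^{1/p}$, while
\[
  (S_R\rtimes\Id)X=\bigoplus_{k=0}^R
  \big[\lambda_{\pi_\alpha}^*P\lambda_{\pi_\beta}^*\big]_{\alpha,\beta}
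\]
has $R+1$ blocks of rank one and norm $\sqrt n$. Hence
$\|S_R\rtimes\Id\|\geq\frac12(R+1)^{1/p}\|S_R\|_\cb$. Let $S$ be the direct sum
of the maps $S_R/\|S_R\|_\cb$, placed on disjoint diagonal blocks of
$\B(\ell_2)$.
\end{proof}

\begin{remark}\label{rem.GP}
The action in Theorem \ref{thm.equiv} is amenable. For discrete $G$ the set
$\{(g^{-1},g):g\in G\}$ gives a $1$-approximating sequence in the sense of
\cite{GP}. So the second inequality of \cite[Corollary 2.3]{GP} does not hold in
the generality stated there. Its proof uses that a product $Y_\alpha X_\alpha$ of
two cut-offs lies in $\1\otimes\B(L_2G)$. That product is the support projection
of $X_\alpha$, which in general involves the center of $\M$, and multiplication
by it need not commute with $S\otimes\Id$. For amenable $G$ the cut-offs can be
taken scalar and this step is valid, so the application in
\cite[Theorem 3.1]{GP} is not affected. Together with Theorem \ref{thm.equiv},
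this shows that a unimodular group is amenable exactly when equivariant c.b. maps
extend to all its trace-preserving crossed products.
\end{remark}

Our symbols depend on $p$, and our test functions have matrix coefficients. We do
not know whether every nonamenable group has a c.b. Herz-Schur multiplier whose
Fourier multiplier is not even bounded, as is the case for free groups
\cite{GPPW}.

\end{document}
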